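\documentclass[twoside]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newcommand{\mb}{\mathbb}
\newcommand{\mr}{\mathrm}
\newcommand{\ma}{\mathcal}
\newcommand{\hot}{\widehat{\otimes}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\begin{center}
\huge A short proof that the Chern character\\
is an isomorphism for algebras of invariants\\[5mm]
\large Claude. Autonomous unpublished manuscript
\\[1cm]
\end{center}

\noindent
\begin{minipage}{12cm}
\textbf{Abstract.}
Solleveld proved that the Chern character identifies complexified $K$-theory
with periodic cyclic homology for the invariants of a finite group in
$C^\infty(X;M_N(\mb C))$, when $X$ is compact or has a finite good cover.
We obtain this from parallel transport, a partition of unity and a cover by
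Euclidean balls. An appendix treats arbitrary $X$. There two of the three
conditions in Solleveld's amended statement are proved, and the third is shown
to be false in general.
\end{minipage}
\\[1cm]

\noindent
For a compact smooth manifold $X$, the Chern character of vector bundles gives an
isomorphism $K^*(X) \otimes \mb C \to H^*_{DR}(X;\mb C)$ \cite{AH}. Both sides
can be recovered from the Fr\'echet algebra $C^\infty(X)$: the first through its
$K$-theory and the second, by a theorem of Connes \cite{Con}, through its
periodic cyclic homology. So it is natural to ask for which other algebras $B$
the noncommutative Chern character
\begin{equation}\label{eq:ch}
ch \otimes \mr{id} : K_*(B) \otimes_{\mb Z} \mb C \to HP_*(B)
\end{equation}
is bijective. Solleveld \cite{Sol1} answered this for a family of algebras that
occurs in harmonic analysis on $p$-adic groups. The purpose of this note is to
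simplify his proof.

Throughout, an algebra is a complex Fr\'echet algebra whose topology is given by
submultiplicative seminorms, and homomorphisms are continuous. We write
$D[0,1] = C^\infty([0,1];D)$. Two homomorphisms $B \to D$ are \emph{diffeotopic}
if they are the two ends of a homomorphism $B \to D[0,1]$. An extension of
algebras is \emph{admissible} if it has a continuous linear section.

The functor $K_*$ is that of Phillips \cite{Phi} and Cuntz \cite{Cun2}, and
$HP_*$ is formed with the completed projective tensor product $\hot$. About
these functors and the natural transformation $ch : K_* \to HP_*$ we need only
the following standard facts, due to Connes \cite{Con}, Cuntz \cite{Cun1,Cun2}
and Nistor \cite{Nis}.

\begin{thm}\label{thm:facts}
\begin{enumerate}
\item For $M_n(\mb C)$ with $n \geq 1$, the odd groups vanish and
$ch : K_0 \to HP_0$ is the inclusion $\mb Z \to \mb C$.
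\item An admissible extension gives six-term exact sequences in $K_*$ and in
$HP_*$. The Chern character commutes with the connecting maps up to nonzero
constant factors.
\item Diffeotopic homomorphisms induce the same maps on $K_*$ and on $HP_*$.
\end{enumerate}
\end{thm}

We say that $B$ is \emph{dominated} by $B'$ if there are homomorphisms
$B \to B' \to B$ whose composition is diffeotopic to the identity.

\begin{defn}\label{def:thick}
A class of algebras is thick if
\begin{enumerate}
\item it contains $M_n(\mb C)$ for all $n \geq 0$;
\item whenever it contains two terms of an admissible extension, it contains
the third;
\item it contains every algebra that is dominated by one of its members.
\end{enumerate}
\end{defn}

Such a class is closed under isomorphisms and finite direct sums, so it
contains all finite dimensional semisimple algebras. As in \cite{Sol1}, let
$\ma C$ consist of the algebras for which \eqref{eq:ch} is bijective.

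\begin{lem}\label{lem:thick}
The class $\ma C$ is thick, and so is the class of algebras with finitely
generated $K$-groups.
\end{lem}
\begin{proof}
Part 1 of Theorem \ref{thm:facts} gives the first condition. Part 2 gives the
second, by the five lemma for $\ma C$ and by exactness for finite generation.
If $B'$ dominates $B$, then by part 3 the group $K_*(B)$ is a direct summand
of $K_*(B')$, and the map \eqref{eq:ch} for $B$ is a direct summand of the one
for $B'$.
\end{proof}

Now let $X$ be a second countable smooth manifold, possibly with boundary, and
put $A = C^\infty(X;M_N(\mb C))$. Suppose that a finite group $G$ acts on $A$ by
\begin{equation}\label{eq:action}
(g \cdot a)(x) = u_g(x) \, a(\alpha_g^{-1} x) \, u_g(x)^{-1} ,
\end{equation}
with diffeomorphisms $\alpha_g$ of $X$ and invertible elements $u_g \in A$.
Restriction to the centre of $A$ shows that $\alpha$ is an action of $G$ on $X$,
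and we abbreviate $\alpha_g x$ to $g x$.

The crossed product $C^\infty(X) \rtimes G$ is of the form $A^G$. For compact $X$
its $K$-theory and cyclic homology were compared by Baum and Connes \cite{BC}
and by Brylinski and Nistor \cite{BN}. Tu and Xu \cite{TX} proved a Chern
character isomorphism for twisted orbifolds, with compact supports. The general
algebra $A^G$ is the subject of \cite[Theorem 6]{Sol1}, and the later account
\cite[Section 1.3]{Sol2} relies on the proof given there. That proof filters
$A^G$ by ideals attached to a triangulation of $X$. It needs Illman's equivariant
triangulation theorem and Tougeron's linear extension operators for smooth
functions. The subquotients are then analysed with Schur's central extensions,
Rosenberg's description of fixed point algebras as corners of crossed products,
and the classical isomorphism for spheres.

We use none of these results. Our main observation is that the algebra over a
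union of two open sets is a \emph{retract} of a double mapping cylinder, and that
the cylinder is an extension with an obvious linear section. Thus we never have
to extend a function from a closed subset, nor compute the homology of anything
other than a matrix algebra.

The ingredients have well-known sources. The retraction is a smooth form of the
partition of unity argument in Segal's \cite[Proposition 4.1]{Seg}, and the
induction over a good cover is that of \cite[Section 5]{BT}. Double mapping
cylinders of algebras are the usual route to Mayer--Vietoris sequences, see for
instance \cite{BH}. Classes like those of Definition \ref{def:thick}, with
diffeotopy equivalence in place of domination, were used together with Morse
theory by Puschnigg \cite{Pus} and by Mathai and Stevenson \cite{MS}.

From here on all maps and homotopies between $G$-manifolds are smooth and
equivariant.

\begin{defn}\label{def:tame}
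A $G$-manifold $Y$ deforms into a subset $C \subset Y$ if $\mr{id}_Y$ is homotopic
to a map with image in $C$. A good cover of $Y$ is a cover by invariant open sets
such that every nonempty intersection of its members deforms into a finite subset
of itself. We call $Y$ tame if it has a finite good cover or deforms into a
compact subset.
\end{defn}

Compact manifolds are trivially tame. Allowing continuous equivariant homotopies
would make no difference, since these can be smoothed
\cite[Section VI.4]{Bre1}. In particular every manifold with the equivariant
homotopy type of a finite $G$-complex is tame.

\begin{thm}\label{thm:main}
Let $G$ act on $A = C^\infty(X;M_N(\mb C))$ as in \eqref{eq:action}, and let
$X$ be compact or, more generally, tame. Then $A^G$ belongs to every thick class.
In particular
\[
ch \otimes \mr{id} : K_*(A^G) \otimes_{\mb Z} \mb C \to HP_*(A^G)
\]
is an isomorphism and $K_*(A^G)$ is finitely generated.
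\end{thm}

This contains \cite[Theorem 6]{Sol1} with the finiteness hypothesis added in the
appendix of that paper. Some such hypothesis is needed, as an infinite discrete
$X$ already shows. Arbitrary $X$ are dealt with in our appendix.

Fix a thick class $\ma T$. The action \eqref{eq:action} comes from the action
\[
g (x,m) = \big( g x, \, u_g(gx) \, m \, u_g(gx)^{-1} \big)
\]
on the bundle of algebras $E = X \times M_N(\mb C)$. A \emph{manifold over $X$}
is a $G$-manifold $Y$ with a map $Y \to X$. We denote the pullback of $E$ to $Y$
again by $E$, and we let $B(Y)$ be its algebra of invariant smooth sections.
Thus $B(X) = A^G$. The first lemma plays the role of the Poincar\'e lemma.

\begin{lem}\label{lem:homotopy}
Let $Y$ be a manifold over $X$.
\begin{enumerate}
\item Let $i : Y \to W$ and $r : W \to Y$ be maps with $r \circ i$ homotopic to
$\mr{id}_Y$, and regard $W$ as a manifold over $X$ via $r$. Then $B(W)$ dominates
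$B(Y)$.
\item If $Y$ deforms into a finite subset, then $B(Y) \in \ma T$.
\end{enumerate}
\end{lem}
\begin{proof}
1. Average the trivial connection on $E = Y \times M_N(\mb C)$ over $G$. The
result is an invariant connection $\nabla$ with
$\nabla (ab) = (\nabla a) b + a (\nabla b)$, because every translate of the trivial
connection obeys this rule. Hence parallel transport is equivariant and
multiplicative.

Let $h_t$ be a homotopy from $h_0 = \mr{id}_Y$ to $h_1 = r \circ i$, and let
$P_t(y) : E_{h_t(y)} \to E_y$ be parallel transport backwards along the path
$s \mapsto h_s(y)$. It solves a linear differential equation with smooth
coefficients, so it is smooth in $(t,y)$. Therefore
\[
(\Phi_t a)(y) = P_t(y) \, a(h_t(y))
\]
defines a homomorphism $\Phi : B(Y) \to B(Y)[0,1]$, with $\Phi_0 = \mr{id}$.
Moreover $\Phi_1$ is the composition of $r^* : B(Y) \to B(W)$ with the
homomorphism $B(W) \to B(Y)$ that sends $b$ to $y \mapsto P_1(y) \, b(i(y))$.

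2. Let $F$ be the finite image of a map homotopic to $\mr{id}_Y$. By part 1,
$B(F)$ dominates $B(Y)$. The form $\sum_{y \in F} \mr{tr}(a(y) b(y))$ on
$\bigoplus_{y \in F} M_N(\mb C)$ is nondegenerate and $G$-invariant, so it remains
nondegenerate on the invariants $B(F)$. The radical of $B(F)$ is a nilpotent ideal,
so it lies in the kernel of this form and is zero. Thus $B(F)$ is semisimple
and belongs to $\ma T$.
\end{proof}

The second lemma passes from two open sets to their union.

\begin{lem}\label{lem:glue}
Let $Y = U \cup V$ be a manifold over $X$, with $U$ and $V$ open and invariant.
If $B(U)$, $B(V)$ and $B(U \cap V)$ belong to $\ma T$, then so does $B(Y)$.
\end{lem}
\begin{proof}
Put $D = B(U \cap V)$ and
\begin{align*}
Z &= \{ (a,b,f) \in B(U) \oplus B(V) \oplus D[0,1] :
 f(0) = a|_{U \cap V}, \; f(1) = b|_{U \cap V} \} , \\
S &= \{ f \in D[0,1] : f(0) = f(1) = 0 \} .
\end{align*}
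The extensions
\[
0 \to S \to D[0,1] \to D \oplus D \to 0 , \qquad
0 \to S \to Z \to B(U) \oplus B(V) \to 0
\]
are admissible: in both, linear interpolation $f(t) = (1-t) f(0) + t f(1)$ provides
a section. The algebra $D[0,1]$ is dominated by $D$, through the diffeotopy
$f(t) \mapsto f(st)$. So the first extension shows that $S \in \ma T$, and then
the second shows that $Z \in \ma T$.

Choose an invariant smooth function $\rho : Y \to [0,1]$ with
$\mr{supp}(1-\rho) \subset U$ and $\mr{supp}(\rho) \subset V$, by averaging a
partition of unity. For $(a,b,f) \in Z$ define
\[
\sigma(a,b,f)(y) = \begin{cases}
a(y) & \text{if } y \notin \mr{supp}(\rho), \\
f(\rho(y))(y) & \text{if } y \in U \cap V, \\
b(y) & \text{if } y \notin \mr{supp}(1-\rho).
\end{cases}
\]
These three open sets cover $Y$, and the formulas agree where they overlap. Hence
$\sigma(a,b,f)$ is a smooth invariant section. The map $\sigma : Z \to B(Y)$ is
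continuous by the chain rule, and it is multiplicative because it is given by
evaluations. It is a left inverse of the homomorphism
\[
B(Y) \to Z : c \mapsto \big( c|_U, \; c|_V, \; t \mapsto c|_{U \cap V} \big) .
\]
Thus $Z$ dominates $B(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
First, $B(Y) \in \ma T$ for every manifold $Y$ over $X$ with a finite good cover
$U_1, \ldots, U_k$. For $k = 1$ this is Lemma \ref{lem:homotopy}.2. For $k > 1$
the sets $U = U_1 \cup \cdots \cup U_{k-1}$ and $U \cap U_k$ have good covers with
$k-1$ members, so we can use induction and apply Lemma \ref{lem:glue} to $U$
and $U_k$.

It remains to treat the case that $\mr{id}_X$ is homotopic to a map $i$ with image
in a compact set $C$. We may assume that $C$ lies in the interior $X^\circ$.
Indeed, take an invariant vector field that points strictly inwards along
$\partial X$, rescaled so that its flow $\phi_t$ exists for all $t \geq 0$, and
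replace $i$ and $C$ by $\phi_1 \circ i$ and $\phi_1(C)$.

If $j$ is a Whitney embedding of $X^\circ$, then $x \mapsto (j(g^{-1}x))_{g \in G}$
embeds $X^\circ$ equivariantly in a space $\mb R^d$ on which $G$ acts by
permuting coordinates. Let $T \subset \mb R^d$ be an invariant open neighbourhood of
$X^\circ$ on which the nearest point map $r : T \to X^\circ$ is well-defined and
smooth. This map is equivariant, and it makes $T$ a manifold over $X$.

Call an invariant subset of $T$ a \emph{block} if it is a disjoint union of finitely
many bounded convex open sets. A block deforms into a finite subset: contract each
component linearly to its centroid. An intersection of two blocks is a block.
Therefore every finite union $W$ of blocks has a finite good cover, and
$B(W) \in \ma T$.

For $v \in T$, the $G$-translates of a sufficiently small open ball around $v$
form a block. So the compact set $C$ lies in a finite union $W$ of blocks. The
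composition of $i : X \to W$ and $r : W \to X$ is homotopic to $\mr{id}_X$. By
Lemma \ref{lem:homotopy}.1, $B(W)$ dominates $B(X) = A^G$, and hence
$A^G \in \ma T$. The remaining assertions follow from Lemma \ref{lem:thick}.
\end{proof}

The elements $u_g$ served only to define the action on $E$. The same proof works
for any smooth $G$-equivariant bundle of matrix algebras, trivial or not, because a
partition of unity provides a connection that satisfies the product rule.

We recall the applications for which Solleveld proved the theorem.

\begin{cor}\label{cor:schwartz}
The following algebras belong to $\ma C$ and have finitely generated $K$-groups:
the Schwartz completion of an affine Hecke algebra, and the algebra
$\ma S(\ma G /\!/ K)$ of $K$-biinvariant Schwartz functions on a reductive $p$-adic
group $\ma G$, where $K$ is a compact open subgroup.
\end{cor}
\begin{proof}
Each is a finite direct sum of algebras $A^G$ with $X$ a compact torus. For affine
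Hecke algebras this is due to Delorme and Opdam \cite{DO}. For $\ma G$ it is
Harish-Chandra's Plancherel theorem \cite{Wal}, in the form recorded in
\cite[Theorem 10]{Sol1}.
\end{proof}

In \cite[Theorem 12]{Sol1} this corollary is combined with work of Lafforgue and of
Baum, Higson and Plymen, to show that the Hecke algebra and the Schwartz algebra of
$\ma G$ have the same periodic cyclic homology. That deduction needs no change.

\setcounter{thm}{0}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thethm}{A.\arabic{thm}}
\section*{Appendix: arbitrary manifolds}

For manifolds without any finiteness property, the appendix of \cite{Sol1} proposes
to replace $\ma C$ by a class $\ma C'$ defined by three conditions. We prove the first
two for all $X$ and the third for tame $X$, and then show that the third can fail.

The conditions involve periodic cyclic cohomology $HP^*$ and the functor
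$K^*(B) = kk_*(B,\mb C)$. We use the following facts from \cite{Cun1,Cun2}.
Theorem \ref{thm:facts} also holds for $ch : K^* \to HP^*$. There are natural
pairings $K_* \times K^* \to \mb Z$ and $HP_* \times HP^* \to \mb C$, which are perfect
for matrix algebras. Up to nonzero constants they are compatible with the connecting
maps and with the Chern characters. Finally, every element of $K^*(B)$ is represented
by a homomorphism from some $J^m B$ to the algebra $\mathfrak K$ of rapidly decreasing
matrices. Here $J$ is the functor $JB = \ker (TB \to B)$, and $TB$ is the completion of
$\bigoplus_{l \geq 1} B^{\otimes l}$ for the seminorms $\sum_l p^{\otimes l}$, where $p$
runs over the continuous seminorms of $B$.

The next statement is part of \cite[Proposition A.1]{Sol1}; for the cyclic theories see
also \cite{Lyk}. We include a proof.

\begin{prop}\label{prop:product}
For a countable product $P = \prod_n B_n$ there are natural isomorphisms
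\[
HP_*(P) \cong \prod\nolimits_n HP_*(B_n), \quad
HP^*(P) \cong \bigoplus\nolimits_n HP^*(B_n), \quad
K^*(P) \cong \bigoplus\nolimits_n K^*(B_n) .
\]
\end{prop}
\begin{proof}
By excision this holds for the finite products $P_k = B_1 \oplus \cdots \oplus B_k$,
which are retracts of $P$. Since $\hot$ commutes with products, the periodic cyclic
complex of $P$ is the inverse limit of those of the $P_k$. The transition maps are
split surjections of complexes, so this limit is the product of their kernels, and its
continuous dual is the direct sum of the duals of the kernels. The first two
isomorphisms follow.

For the third we must see that the split injections $K^*(P_k) \to K^*(P)$ exhaust
$K^*(P)$. Let $e_k : P \to P_k \subset P$ be the projection. Every continuous seminorm
on $P$ vanishes on the image of $1 - e_k$ for large $k$. This property passes from
$(P,e_k)$ to $(TP,Te_k)$, because
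$x_1 \otimes \cdots \otimes x_l - e_k x_1 \otimes \cdots \otimes e_k x_l$ is a sum of
elementary tensors that each have a factor in the image of $1-e_k$. Hence it passes to
$JP$, and inductively to $J^m P$. Given a homomorphism $f : J^m P \to \mathfrak K$,
apply it to the seminorm $\| f(\cdot) \|$, where $\| \cdot \|$ is the operator norm.
We get $f = f \circ J^m e_k$ for large $k$, so the class of $f$ comes from $K^*(P_k)$.
\end{proof}

\begin{defn}[\cite{Sol1}]\label{def:Cprime}
An algebra $B$ lies in $\ma C'$ if
\begin{enumerate}
\item the pairing between $HP_*(B)$ and $HP^*(B)$ is nondegenerate;
\item $ch \otimes \mr{id} : K^*(B) \otimes \mb C \to HP^*(B)$ is bijective;
\item the pairing between $K_*(B) \otimes \mb C$ and $K^*(B) \otimes \mb C$ is
nondegenerate.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:general}
Let $G$ act on $A$ as in \eqref{eq:action}, with $X$ arbitrary. Then for $B = A^G$
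the maps
\begin{equation}\label{eq:dual}
K^*(B) \otimes \mb C \to HP^*(B) \quad \text{and} \quad
HP_*(B) \to \mr{Hom}_{\mb C}(HP^*(B),\mb C)
\end{equation}
are bijective. In particular conditions 1 and 2 hold, and
$HP_*(A^G) \cong \mr{Hom}_{\mb Z}(K^*(A^G),\mb C)$. If $X$ is tame, then
$A^G \in \ma C'$.
\end{thm}
\begin{proof}
Let $\ma T$ be the class of algebras for which both maps \eqref{eq:dual} are bijective.
It is thick by the proof of Lemma \ref{lem:thick}, and it is closed under countable
products by Proposition \ref{prop:product}. Take $\phi_1$ and $r : T \to X^\circ$ as in
the proof of Theorem \ref{thm:main}; their construction did not use tameness. Lemma
\ref{lem:homotopy}.1 with $i = \phi_1$ shows that $B(T)$ dominates $A^G$.

We split $T$ into even and odd layers, as in \cite[Section V.9]{Bre2}. Let
$\varphi : T \to [0,\infty)$ be continuous, proper and invariant. For $n \geq 0$ choose
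a finite union of blocks $W_n$ with
\[
\varphi^{-1}[n,n+1] \subset W_n \subset \varphi^{-1}(n - 1/2, n + 3/2) .
\]
Then $T = U \cup V$, where
\[
U = \bigsqcup\nolimits_n W_{2n}, \qquad V = \bigsqcup\nolimits_n W_{2n+1}, \qquad
U \cap V = \bigsqcup\nolimits_n (W_n \cap W_{n+1}) .
\]
Every term is a finite union of blocks. So $B(U)$, $B(V)$ and $B(U \cap V)$ are
countable products of members of $\ma T$, and Lemma \ref{lem:glue} gives
$B(T) \in \ma T$. Hence $A^G \in \ma T$.

For tame $X$ the map \eqref{eq:ch} is bijective as well, so the two Chern characters
turn condition 1 into condition 3.
\end{proof}

The last assertion is claimed in \cite{Sol1} for all $X$. It fails even for trivial
$G$ and $N = 1$.

\begin{prop}\label{prop:example}
There is a connected 3-manifold $X$ with $HP_*(C^\infty(X)) \cong \mb C$, such that
$C^\infty(X)$ lies neither in $\ma C$ nor in $\ma C'$.
\end{prop}
\begin{proof}
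Let $X$ be the infinite connected sum, along a ray, of the lens spaces
$S^3 / (\mb Z / n)$ for $n \geq 2$. Let $Y_n \subset X$ be the compact piece that remains
of the lens space with group $\mb Z / n$. Each $Y_2 \cup \cdots \cup Y_n$ is a rational
homology sphere minus a ball, so $X$ has the complex cohomology of a point. Connes'
isomorphism $HP_*(C^\infty(X)) \cong H^*_{DR}(X;\mb C)$ is also valid for noncompact
manifolds, see \cite[Section 1.2]{Sol2}. Hence $HP_*(C^\infty(X)) \cong \mb C$.

The group $\pi_1(X)$ is the free product of the groups $\pi_1(Y_n) = \mb Z / n$. Choose a
unitary character that is faithful on every factor, and let $L$ be the corresponding flat
line bundle. Like every vector bundle on a manifold, $L$ is a summand of a trivial bundle,
so it has a class in $K_0(C^\infty(X))$. The first Chern class of $L|_{Y_n}$ has order $n$
in $H^2(Y_n;\mb Z)$.

Suppose that $a [1] + b [L] = 0$ with $a,b \in \mb Z$. Restricting to $K^0(Y_n)$ and
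applying $c_1$, we find that every $n \geq 2$ divides $b$. So $b = 0$, and then $a = 0$ by
taking ranks. Thus $K_0(C^\infty(X)) \otimes \mb C$ has dimension at least two, and
\eqref{eq:ch} is not injective. An element of its kernel pairs to zero with all of
$K^*(C^\infty(X))$, so condition 3 fails too.
\end{proof}

The underlying reason is that $\prod_n \mb Z / n$ is not a torsion group. The example also
shows that finite dimensionality of $HP_*(A^G)$ cannot replace tameness in Theorem
\ref{thm:main}. The applications in \cite{Sol1} concern compact tori and are not affected.

\end{document}
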